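\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Weighted Token Swapping is Hard to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the weighted token swapping problem, each of the $n$ vertices of a graph holds a token that has a destination and a weight. A \emph{swap} exchanges the tokens at the ends of an edge and costs the sum of their weights. We want to bring all tokens to their destinations at minimum cost. The best known approximation factor is $2+2\rho$, where $\rho$ is the ratio of the largest weight to the smallest, and the best known lower bound is logarithmic in $n$. We prove the following:
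\begin{enumerate}
\item The problem is NP-hard to approximate within a factor of $n^{1/3-\eps}$, even for weights 0 and 1 on graphs of maximum degree three. The same construction shows that moving pebbles to form an $s$--$t$ path with minimum total movement is NP-hard to approximate within $n^{1/2-\eps}$.
\item For every fixed $\rho>1$, the factor $2+2\rho$ cannot be improved unless $\mathrm{P}=\mathrm{NP}$.
\item There is a $4n$-approximation algorithm for arbitrary non-negative weights.
\end{enumerate}
\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that a warehouse is completely full, and that the only way to rearrange it is to exchange two neighbouring boxes, with an effort that depends on their weights. If the boxes stand in one row then the weights do not affect the plan: we exchange exactly the pairs that are out of order. Once the aisles branch, there are decisions to make. A heavy box that is already in the right place may stand in the way of many light ones. It can then be cheaper to push it aside and bring it back later than to exchange it with each of them.

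This is the \emph{weighted token swapping} problem. We are given a connected graph $G$ on $n$ vertices with one token on each vertex. Each token $t$ has its own destination vertex and a weight $w(t)\ge0$. Two tokens $t,t'$ on adjacent vertices may be \emph{swapped} at a cost of $w(t)+w(t')$. We look for a cheapest sequence of swaps that takes every token to its destination.

When all weights are equal the problem has a 4-approximation algorithm~\cite{miltzow}. For positive weights, Wein and Zhang~\cite{wz} achieve the factor $2+2\rho$, where $\rho$ is the largest weight divided by the smallest. This gives no guarantee if some weights are zero. In that case Hiken and Wein~\cite{hw} proved that no factor below $\ln n$ is possible unless $\mathrm{P}=\mathrm{NP}$.

These results leave two questions open. Is there an algorithm whose factor is logarithmic, or at least polylogarithmic, regardless of the weights? And can $2+2\rho$ be improved for a given $\rho$? We show that the answer to both is no, unless $\mathrm{P}=\mathrm{NP}$.

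\subsection{Our results}

A token that starts at its destination is called \emph{happy}. Our starting point is the insight of Biniaz et al.~\cite{biniaz} that it can pay to disturb happy tokens. One moves them at a one-time cost, gains from the new arrangement many times over, and restores them at the end. Both of our reductions follow this pattern.

In Section~\ref{sec:poly} we design a gadget in which happy tokens can be moved off either one of two paths, but not off both. With it we raise the lower bound from $\ln n$ to $n^{1/3-\eps}$. The bound also holds for positive weights of polynomial size. The same gadget gives a lower bound of $n^{1/2-\eps}$ for the movement problem \textsc{PathSum} of Demaine et al.~\cite{movement}.

In Section~\ref{sec:ratio} we build instances in which moving the happy tokens off a path is worthwhile only if many other tokens agree to use that path. This shows that $2+2\rho$ is the exact approximation threshold for every fixed $\rho>1$.

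Finally, in Section~\ref{sec:alg} we give a simple $4n$-approximation algorithm for arbitrary weights. So the best factor that does not depend on the weights is polynomial in $n$. We do not determine its exponent, which lies between $1/3$ and $1$.

\subsection{Preliminaries}

The destination of a token is its \emph{home}. A swap is one \emph{move} for each of its two tokens. The cost of a swap sequence is therefore the sum, over all tokens, of the weight times the number of moves.

To \emph{push} a token along a path is to swap it across the edges of the path in order. Every other token on the path moves one step back. To \emph{transpose} the tokens at the ends of a path of length $h$, we push the first one to the far end and then push the second one to the near end. This takes $2h-1$ swaps. The two tokens move $h$ times each, and every token in between moves twice and finishes where it was.

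\section{Background}
\label{sec:background}

\subsection{Weighted token swapping}
Biniaz et al.~\cite{biniaz} solved the weighted problem on paths and stars, and proved that a coloured version is NP-hard on subdivided stars. Aichholzer et al.~\cite{aichholzer} proved NP-hardness on trees without colours, first for weights 0 and 1 and then for unit weights.

The lower bound of Hiken and Wein~\cite{hw} is $(1-\eps)\ln n$ for weights 0 and 1. Wein and Zhang~\cite{wz} gave the factor $2+2\rho$ for general graphs and $1+\rho$ for trees. They showed that $2+2\rho$ is best possible among \emph{generalized locally optimal} algorithms, in which every swap takes some token closer to its start or its destination. They also point out that the only hardness of approximation known for positive weights was inherited from the unweighted problem.

We will use one result about unweighted swaps.

\begin{lemma}[Miltzow et al.~\cite{miltzow}]
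\label{lem:distance}
If the distances of the tokens from their homes add up to $D$, then at most $2D$ swaps take all tokens home.
\end{lemma}

\subsection{Moving happy tokens}
Biniaz et al.~\cite{biniaz} used happy leaves of a tree as temporary storage to disprove a conjecture of Vaughan. Their NP-hardness proof is the closest ancestor of Section~\ref{sec:poly}. In it, heavy happy tokens block some branches of a tree. A good solution parks a few of them on spare vertices, lets light tokens pass, and puts them back, and the parked tokens correspond to a vertex cover.

Wein and Zhang~\cite{wz} analysed a path of heavy happy tokens with a star at each end. The exchange procedure in Section~\ref{sec:ratio} is essentially their solution for that instance.

\subsection{Movement problems}
In \textsc{PathSum} we are given a graph, two vertices $s,t$, and pebbles on some of the vertices. Pebbles move along edges without obstructing each other. We must make some $s$--$t$ path have a pebble on every vertex, using the least total movement. Demaine et al.~\cite{movement} introduced the problem and gave an $O(n)$-approximation. Minimizing the maximum movement instead has a constant-factor approximation~\cite{berman}. We know of no earlier super-constant lower bound for \textsc{PathSum}.

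\subsection{Related reductions}
Section~\ref{sec:poly} encodes a formula as a path problem with forbidden pairs, following Gabow, Maheshwari and Osterweil~\cite{gabow}. Section~\ref{sec:ratio} uses a sparse random graph to confine traffic to intended routes, a method from the work of Andrews~\cite{andrews} on network design. The requirement there that few pairs of provers agree goes back to Feige~\cite{feige}.

\section{A Polynomial Lower Bound on Approximation}
\label{sec:poly}

In this section a token is \emph{heavy} if it has weight 1 and \emph{light} if it has weight 0. The cost of a solution is the number of moves made by heavy tokens.

\begin{theorem}
\label{thm:poly}
For every $\eps>0$, it is NP-hard to approximate weighted token swapping within a factor of $n^{1/3-\eps}$, even if the graph has maximum degree three and the weights are $0$ and $1$. The same is true if the weights are $1$ and $n^2$.
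\end{theorem}

\begin{proof}
We reduce from 3SAT.

\paragraph{Idea of the proof.}
Two large sets of light tokens must trade places. This is free if some path between them is clear of heavy tokens. Our gadget, the \emph{bolt}, is a row of $r$ happy heavy tokens that joins two paths and is one token too long to fit between them. See Figure~\ref{fig:bolt}. At a cost of $r$ we can choose which of the two paths it blocks.

There are three ways to cheat. One can empty the bolt and use it as a shortcut, which costs order $r^2$. One can carry the extra token away to an unused branch, which costs order $r^2$ if the paths have length $r^2$. Or one can slide the bolt back and forth and pass the light tokens through in batches. A batch has about $r^2$ tokens and costs about $r$, so this also costs order $r^2$ if there are $r^3$ light tokens. We get a gap of about $r$ in a graph with about $r^3$ vertices.

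\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55,
 lt/.style={circle,draw,fill=white,inner sep=1.8pt},
 hv/.style={circle,draw,fill=black,inner sep=1.8pt}]
\foreach \s/\f/\lab in {0/0/a,11/1/b}{
\begin{scope}[xshift=\s cm]
\draw (0,-2.6)--(0,2.6) (6,-2.6)--(6,2.6) (0,0)--(6,0);
\foreach \y in {-2,...,2}{\node[lt] at (0,\y){};\node[lt] at (6,\y){};}
\foreach \x in {0,...,5}{\node[hv] at (\x+\f,0){};}
\node at (-0.8,0){$u_0$};\node at (6.8,0){$u_r$};
\node at (3,-2.4){(\lab)};
\end{scope}}
\end{tikzpicture}
\caption{A bolt with $r=6$ between two vertical tracks. Heavy tokens are black. (a) The initial and final placement. (b) The placement after sliding the bolt.}
\label{fig:bolt}
\end{figure}

\paragraph{Construction.}
Let $F$ be a formula with $m$ clauses, each on three distinct variables. Let $r$ be a positive multiple of 8, to be fixed later.
\begin{itemize}
\item There are $m+1$ \emph{junctions}, numbered $0,\ldots,m$. Each is a path of six vertices.
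\item For each literal of clause $i$ there is a \emph{track}. This is a path of length $mr^2$ from a vertex of junction $i-1$ to a vertex of junction $i$. Different tracks use different junction vertices. The $m-1$ vertices at positions $r^2,2r^2,\ldots,(m-1)r^2$ on a track are its \emph{ports}.
\item Two tracks \emph{conflict} if their literals are complementary. For each conflicting pair we add a \emph{bolt}: a path $u_0,\ldots,u_r$ with new inner vertices, where $u_0$ is a port of one track and $u_r$ is a port of the other. A track conflicts with at most one track of each other clause, so we can avoid using any port twice. There are at most $2m^2$ bolts.
\end{itemize}
These parts form the \emph{core}, which has at most $4m^2r^2$ vertices. We add two paths $A$ and $B$, each with $N=m^2r^3$ vertices. One end of $A$ is joined to a vertex of junction $0$ that has no track, and $B$ is joined in the same way to junction $m$. The graph has maximum degree three and $n\le3m^2r^3$ vertices.

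The tokens on $u_0,\ldots,u_{r-1}$ in each bolt are heavy, and all other tokens are light. For each $i$, the tokens on the $i$th vertices of $A$ and $B$ must trade places. All tokens in the core are happy.

\paragraph{From a satisfying assignment to a cheap solution.}
Choose the track of one true literal in each clause. No two chosen tracks conflict. If a bolt has its end $u_0$ on a chosen track, \emph{slide} it by pushing the light token from $u_r$ to $u_0$. This costs $r$ and puts the heavy tokens on $u_1,\ldots,u_r$, where $u_r$ is not on a chosen track.

Now $A$, $B$, the junctions and the chosen tracks form a connected subgraph that holds only light tokens. Transpose the $N$ pairs of tokens within this subgraph, at no cost, and slide the bolts back. The total cost is at most $4m^2r$.

\paragraph{From an unsatisfiable formula to a high cost.}
Suppose that $F$ is unsatisfiable, and that some solution has cost at most $K=r^2/64$. We will reach a contradiction. The \emph{zone} of a bolt consists of the bolt and the track vertices within distance $K$ of its ends. Zones are pairwise disjoint. No heavy token moves more than $K$ times, so each one stays in the zone of its own bolt.

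Call a swap \emph{heavy} if it involves a heavy token. There are at most $(r/8)^2$ heavy swaps, so we can cut the solution into $r/8$ consecutive \emph{phases} with at most $r/8$ heavy swaps in each.

\begin{claim}
\label{cl:wall}
In every phase, every bolt has an inner vertex that holds the same heavy token throughout the phase.
\end{claim}
\begin{proof}
More than $3r/4$ heavy tokens start on the vertices $u_i$ with $r/8\le i\le7r/8$. Each needs at least $r/8$ moves to reach an end of the bolt, so at most $K/(r/8)=r/8$ of them ever do. Thus more than $r/2$ heavy tokens are on inner vertices at the start of the phase. At most $r/4$ heavy tokens move during the phase.
\end{proof}

Fix a phase, and choose one such vertex in each bolt, its \emph{wall}. Deleting the wall leaves two possibly empty paths of inner vertices hanging from the ports. We call them \emph{stubs}. A \emph{barrier} is a subpath of a track, with at most $r$ vertices, that holds some heavy token at every moment of the phase.

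\begin{claim}
\label{cl:barrier}
For every bolt, one of its two tracks has a barrier within distance $K+r$ of the end of the bolt.
\end{claim}
\begin{proof}
The wall cuts the zone into two sides, and no heavy token changes sides during the phase. The sides share $r-1$ heavy tokens, but the stubs have only $r-2$ vertices in total. So one side, say that of $u_0$, has more heavy tokens than stub vertices. At every moment, one of these tokens is on the track of $u_0$.

Each heavy token moves at most $r/8$ times in the phase. Suppose that one of the tokens on this side starts the phase on the track, at distance more than $r/8$ from $u_0$. Then it stays on the track, and the track vertices within distance $r/8$ of its starting position form a barrier. If there is no such token, then no heavy token on this side gets further than $r/4$ from $u_0$ along the track. In that case the track vertices within distance $r/4$ of $u_0$ form a barrier.
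\end{proof}

\begin{claim}
\label{cl:flux}
At most $3r^2$ light tokens start the phase in $A$ and end it in $B$.
\end{claim}
\begin{proof}
Take the barriers given by Claim~\ref{cl:barrier}. The tracks that contain none of them are pairwise non-conflicting. If every clause had such a track then $F$ would be satisfiable. So some clause has a barrier on each of its three tracks. Let $Q$ consist of these three barriers and any stubs attached to them. Each barrier contains at most one port, so $|Q|\le6r$.

Deleting $Q$ and all the walls leaves two components, $A'\supseteq A$ and $B'\supseteq B$. Every path from $A'$ to $B'$ that avoids the walls contains one of the three barriers entirely.

Consider the token placements at the start and end of the phase, and just before and after each heavy swap. There are at most $r/4+2$ of these. A light token cannot be in $A'$ in one of them and in $B'$ in the next. A single swap is not enough for this, and while the heavy tokens stand still, each barrier has a vertex that the token cannot enter. So a light token that travels from $A$ to $B$ is in $Q$ in one of these placements. There are at most $6r(r/4+2)\le3r^2$ such tokens.
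\end{proof}

Each of the $N$ tokens that start in $A$ is either in the core at the end of some phase, or is counted by Claim~\ref{cl:flux} in some phase. Therefore
\[
N\le\frac r8\,(4m^2r^2+3r^2)<m^2r^3=N,
\]
which is a contradiction.

\paragraph{The gap.}
The optimum is at most $4m^2r$ if $F$ is satisfiable, and more than $r^2/64$ if it is not. Put $r=8m^c$ for a constant integer $c$. The ratio of the two bounds is $m^{c-2}/32$, and $n=O(m^{3c+2})$. If $c$ is large enough then the ratio exceeds $n^{1/3-\eps}$ for all large $m$.

Now give the light tokens weight $1$ and the heavy tokens weight $n^2$. The solution above has at most $4m^2r+2nN\le2n^2$ swaps, so it costs at most $(4m^2r+4)n^2$. If $F$ is unsatisfiable then every solution costs more than $n^2r^2/64$. The gap changes only by a constant factor.
\end{proof}

\subsection{Moving pebbles to form a path}

In \textsc{PathSum} the whole path must be present at one time. There is no analogue of working in batches, so we can omit $A$ and $B$ and obtain a larger exponent.

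\begin{theorem}
\label{thm:pathsum}
For every $\eps>0$, it is NP-hard to approximate \textsc{PathSum} within a factor of $n^{1/2-\eps}$, even on graphs of maximum degree three.
\end{theorem}
\begin{proof}
Use the core constructed above, with $s$ in junction $0$ and $t$ in junction $m$. Put one pebble on each vertex that starts with a light token. If $F$ is satisfiable, move the pebble from $u_r$ to $u_0$ in each bolt that we slid before. This completes a path, with total movement at most $2m^2r$.

Suppose that $F$ is unsatisfiable, and that the pebbles end up covering an $s$--$t$ path $P$. We claim that the total movement exceeds $K=r^2/64$. If $P$ contains a bolt, then the vertices $u_i$ with $r/8\le i\le7r/8$ receive more than $3r/4$ pebbles. Each of these travels at least $r/8$, which proves the claim in this case.

Otherwise $P$ contains a whole track of every clause, and two of these tracks conflict. For $0\le j\le K$, let $Z_j$ consist of their bolt and the track vertices within distance $j$ of its ends. The set $Z_j$ has $4j+2$ vertices of $P$ but starts with only $4j+1$ pebbles. So some pebble crosses an edge that leaves $Z_j$. These edges are different for different $j$, so the movement is at least $K+1$.

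The gap is $r/(128m^2)$ and the graph has at most $4m^2r^2$ vertices. We take $r=8m^c$ as before.
\end{proof}

\section{The Threshold for a Fixed Weight Ratio}
\label{sec:ratio}

In this section the heavy tokens have weight $\rho$ and the light tokens have weight $1$. The following theorem matches the algorithm of Wein and Zhang~\cite{wz}.

\begin{theorem}
\label{thm:ratio}
For every rational $\rho>1$, it is NP-hard to approximate weighted token swapping with weights $1$ and $\rho$ within any constant factor less than $2+2\rho$.
\end{theorem}

\paragraph{Idea of the proof.}
Light tokens must travel through \emph{corridors}, which are paths of $L$ happy heavy tokens. If many tokens cross a corridor in each direction, we can park its heavy tokens once and let the light tokens swap with each other. The cost is then about $L$ per crossing. A corridor that is crossed at all costs at least $(2+2\rho)L$. We arrange that the tokens can share corridors in a yes-instance, and can share almost none in a no-instance.

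\medskip
We reduce from smooth label cover. An instance is a bipartite graph with parts $X$ and $Y$, together with a map $\phi_{xy}:\Sigma\to\Sigma'$ for each edge $xy$. A labelling gives each $x\in X$ a label $\alpha_x\in\Sigma$ and each $y\in Y$ a label $\beta_y\in\Sigma'$. It \emph{satisfies} the edge $xy$ if $\phi_{xy}(\alpha_x)=\beta_y$. The instance is \emph{$\delta$-smooth} if, for all $x$ and all $\alpha\ne\alpha'$, at most a $\delta$ fraction of the neighbours $y$ of $x$ have $\phi_{xy}(\alpha)=\phi_{xy}(\alpha')$.

\begin{lemma}[Khot~\cite{khot}, building on~\cite{feige,raz}]
\label{lem:lc}
For every $\delta>0$ there are finite sets $\Sigma,\Sigma'$ and integers $p,q$ for which the following is NP-hard. Given a $\delta$-smooth instance with all degrees $p$ in $X$ and $q$ in $Y$, decide whether some labelling satisfies all edges (a \emph{yes-instance}) or no labelling satisfies more than a $\delta$ fraction of them (a \emph{no-instance}).
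\end{lemma}

\subsection{The construction}

Fix a small $\eps>0$. We choose constants in the following order:
\[
L=\lceil30\rho/\eps\rceil,\qquad d=\lceil3\rho(L+2)^2\rceil,\qquad C=\lceil(2+2\rho)/\eps\rceil,\qquad\delta=\eps/(5d).
\]
Take an instance from Lemma~\ref{lem:lc} for this $\delta$. We may assume that $q\ge2d$, since replacing every vertex of $X$ by $2d$ copies preserves the other properties. Put $\eta=\delta/|\Sigma|^2$, and fix an integer $R\ge\max\{1/\eta^2,\,C/\eps\}$.

A \emph{group} is a tuple $g=(y,x_1,\ldots,x_{2d},j)$, where the \emph{members} $x_1,\ldots,x_{2d}$ are distinct neighbours of $y\in Y$, and $1\le j\le R$. Groups that differ only in $j$ are \emph{replicas} of each other. Every $x$ is a member of the same constant number $k\ge R$ of groups. Fix a linear order on the groups.

\paragraph{An auxiliary graph.}
We define a bipartite multigraph $J_0$ of bounded degree. One side is $X$. The other side has a \emph{terminal node} for each $x\in X$, and a \emph{corridor node} $(g,\beta)$ for each group $g$ and each $\beta\in\Sigma'$. Two parallel edges join $x$ to its terminal node. For each group $g=(y,\ldots)$, each member $x$ and each $\alpha\in\Sigma$, an edge $e(g,x,\alpha)$ joins $x$ to $(g,\phi_{xy}(\alpha))$.

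Given a permutation $\pi_e$ of $Z=\{1,\ldots,z\}$ for each edge $e$, we form a multigraph $J$ on $V(J_0)\times Z$. An edge $e$ from $x\in X$ to $v$ is replaced by the $z$ edges from $(x,i)$ to $(v,\pi_e(i))$. The $M=|X|z$ nodes $(x,i)$ are called \emph{demands}. Let $\Lambda=CkL+2$.

\begin{lemma}
\label{lem:lift}
For some constant $z$, we can find in polynomial time permutations with the following properties:
\begin{enumerate}
\item Let $g_1,\ldots,g_R$ be the replicas of a group, and let $e_j=e(g_j,x,\alpha)$ and $e'_j=e(g_j,x',\alpha')$ end at the same corridor node, where $(x,\alpha)\ne(x',\alpha')$. Then for all $S,S'\subseteq Z$,
\[
\sum_{j=1}^R|\pi_{e_j}(S)\cap\pi_{e'_j}(S')|\le R\left(\frac{|S||S'|}{z}+\eta z\right).
\]
\item For all but $\eps M$ demands, the nodes within distance $\Lambda$ of the demand induce a tree in $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Colour the edges of $J_0$ greedily so that any two edges with endpoints at distance at most two get different colours. A constant number of colours suffices. Choose an independent uniformly random permutation for each colour, and let $\pi_e$ be the permutation for the colour of $e$.

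The $2R$ edges in property 1 have different colours. For any $2R$ different colours and fixed $S,S'$, the terms of the sum are independent hypergeometric variables with mean $|S||S'|/z$. By Hoeffding's bound for sampling without replacement~\cite{hoeffding}, the inequality fails with probability at most $e^{-2\eta^2Rz}\le e^{-2z}$. There are $4^z$ pairs $S,S'$ and constantly many lists of colours. So with probability tending to 1 as $z$ grows, the inequality holds for all of them.

If the condition in property 2 fails at $(x,i)$, then $J$ has a non-backtracking closed walk from $(x,i)$ of length at most $l=2\Lambda+1$. Consecutive edges of the walk have different colours. Thus $i$ is fixed by a non-empty product of at most $l$ of the permutations and their inverses, in which consecutive factors have different colours.

For one such product, reveal the successive images of $i$, as in~\cite{broder}. Until an element repeats, each new image is uniform over at least $z-l$ elements. So the product fixes $i$ with probability at most $l^2/(z-l)$. There are constantly many products. By Markov's inequality, with probability tending to 1, at most $\eps z$ elements are fixed by any of them.

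These two events depend only on the constants and not on the instance. We fix one $z$ and one choice of permutations for which both occur.
\end{proof}

\paragraph{The graph and the tokens.}
Each terminal node of $J$ becomes a vertex of $G$, called a \emph{terminal}. Each corridor node of $J$ becomes a \emph{corridor}: a path with $L$ inner vertices whose ends are the left and right \emph{doors}.

The two terminal edges of a demand $(x,i)$ give it a first and a last terminal. For each $\alpha\in\Sigma$, the demand has a \emph{route} from its first terminal to its last. The route visits the $k$ corridors that are joined to $(x,i)$ by copies of the edges $e(g,x,\alpha)$, in the order of the groups $g$. It crosses the corridor of $g$ from left to right if $x$ is among the first $d$ members of $g$, and from right to left otherwise. Each of the $k+1$ connections between consecutive terminals or corridors of the route passes through a new vertex of degree two, called a \emph{link}.

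If the resulting graph is disconnected, we join its components by bridges that avoid the inner vertices of corridors. No path between two vertices of one component uses these bridges, and they play no role below.

Each demand has a token that starts at its first terminal and whose home is its last terminal. Every terminal is first for exactly one demand and last for exactly one, so this is well defined. All other tokens are happy. The tokens on the inner vertices of corridors are heavy, and the rest are light.

\subsection{From a labelling to a cheap solution}

\begin{lemma}
\label{lem:yes}
A yes-instance gives a solution of cost at most $(1+\eps)MkL$.
\end{lemma}
\begin{proof}
Take a labelling that satisfies all edges, and give each demand $(x,i)$ its route for the label $\alpha_x$. Each corridor on these routes is used by exactly $d$ demands in each direction. So $Mk/(2d)$ corridors are used.

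First swap each demand token onto the first link of its route. Then process the used corridors in the order of their groups. When we come to a corridor, its $2d$ demand tokens are on their entry links. Call these $a_1,\ldots,a_d$ at the left door and $b_1,\ldots,b_d$ at the right door. Write the corridor as $c_1,\ldots,c_\ell$ from left to right, where $\ell=L+2\le d$. We perform four steps:
\begin{enumerate}
\item For $i=1,\ldots,\ell$, push the token on $a_i$ to $c_{\ell+1-i}$. This parks the corridor's own tokens on $a_1,\ldots,a_\ell$.
\item For $i=\ell+1,\ldots,d$, push the token on $b_i$ through the corridor to $a_i$.
\item For $i=1,\ldots,\ell$, push the token on $b_i$ to $c_i$.
\item Swap on the edges used in step 1, in reverse order.
\end{enumerate}
Now the corridor's own tokens are home, and each demand token is on a link at the opposite door. Step 2 involves only light tokens and costs at most $2d(\ell+1)$. The other steps take at most $3\ell^2$ swaps, which cost at most $6\rho\ell^2\le2d$.

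Next, transpose each demand token through the door with the token on its own exit link, at a cost of 6. The token displaced from that link is now at distance at most two from home, and is not touched by later corridors. In total we pay at most $2d(L+10)$ for this corridor, and at most $Mk(L+10)$ for all corridors.

Finally, swap each demand token from its last link to its home. These swaps and the initial ones cost $4M$. The only tokens not home are those that started on the $M(k+1)$ links of the chosen routes, and each is within distance two of home. By Lemma~\ref{lem:distance} we can finish with $4M(k+1)$ swaps, at a cost of at most $16\rho Mk$. The total cost is at most $Mk(L+30\rho)\le(1+\eps)MkL$.
\end{proof}

\subsection{From a no-instance to a high cost}

Fix a solution. We say that a corridor is \emph{crossed} if every one of its edges carries at least one swap. The first lemma explains the factor $2+2\rho$.

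\begin{lemma}
\label{lem:corridor}
A solution with $h$ crossed corridors costs at least $(2+2\rho)Lh$.
\end{lemma}
\begin{proof}
We first show that at most two edges of a corridor carry exactly one swap. Suppose that $e_1,e_2,e_3$ are three such edges, in this order. Let $U_1$ be the set of vertices between $e_1$ and $e_2$, and $U_2$ the set between $e_2$ and $e_3$. The tokens in these sets are happy, so every token crosses the boundary of each set an even number of times. Hence all three swaps involve the same two tokens.

The first swap on the boundary of $U_i$ involves a token that started in $U_i$. So one of the two tokens started in $U_1$ and the other in $U_2$, and the earliest of the three swaps is on $e_2$. After it, both tokens are still in $U_1\cup U_2$, so they cannot be swapped with each other on $e_1$ or $e_3$. This is a contradiction.

A crossed corridor therefore carries at least $2(L+1)-2=2L$ swaps. Also, each of its $L$ heavy tokens must leave home and return, which takes at least two moves. The cost of a solution is twice the number of swaps, plus $\rho-1$ times the number of moves of heavy tokens. This is at least $4Lh+2(\rho-1)Lh$.
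\end{proof}

Call a demand \emph{regular} if the nodes within distance $\Lambda$ of it induce a tree in $J$, and its token moves at most $CkL$ times.

\begin{lemma}
\label{lem:route}
Every regular demand has a route on which at least $k-C$ corridors are crossed.
\end{lemma}
\begin{proof}
Let $D$ be the demand, and let $T$ be the tree of radius $\Lambda$ around it. The walk of its token contains a simple path $P$ of length at most $CkL$ from the first terminal to the last.

Map each terminal and each corridor vertex to its node in $J$, and each link to its demand. Adjacent vertices have equal or adjacent images, so the image of $P$ stays within distance $\Lambda-1$ of $D$. Let $D'$ be $D$, or any demand with a link on $P$. All edges of $J$ at $D'$ lie in $T$. So the routes of $D'$ are disjoint except for their two terminals. Denote their union by $\Theta(D')$.

A \emph{bypass} is a subpath of $P$ that joins the two doors of a corridor without using an edge of the corridor. Consider a subpath of $P$ that leaves $\Theta(D')$ and ends when it first returns. Its image is a walk in $T-D'$ between two neighbours of $D'$. Since $T$ is a tree, these neighbours are equal. Since $P$ is simple, the subpath joins the two doors of a corridor, and is a bypass.

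We claim that every bypass has length at least $kL$. Take a shortest one. Its second vertex is a link of some demand $D'$, so both of its ends are in $\Theta(D')$. It cannot leave $\Theta(D')$, because it would then contain a shorter bypass. A path inside $\Theta(D')$ that joins the doors of a corridor and avoids that corridor contains a whole other route. This proves the claim.

It follows that $P$ leaves $\Theta(D)$ at most $C$ times. Replace each of these bypasses by its corridor. The result is a walk in $\Theta(D)$ between the two terminals, so it contains a whole route. All but at most $C$ corridors of this route lie on $P$, and so are crossed.
\end{proof}

\begin{lemma}
\label{lem:collide}
In a no-instance, if one route is chosen for each demand, then the chosen routes contain at least $(1-\eps)Mk$ distinct corridors.
\end{lemma}
\begin{proof}
A \emph{collision} consists of two demands and a corridor that lies on both of their routes. It suffices to show that there are at most $\eps Mk$ collisions. Let $S_{x,\alpha}$ be the set of $i$ for which $(x,i)$ uses its route for $\alpha$. Let $\mu_x$ be the distribution on $\Sigma$ with $\mu_x(\alpha)=|S_{x,\alpha}|/z$.

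Fix a tuple $(y,x_1,\ldots,x_{2d})$ and positions $h\le h'$, and write $x=x_h$ and $x'=x_{h'}$. We count the collisions, in the corridors of the $R$ groups with this tuple, between a demand of $x$ and a demand of $x'$. Their labels must satisfy $\phi_{xy}(\alpha)=\phi_{x'y}(\alpha')$. If $h=h'$ they must also satisfy $\alpha\ne\alpha'$, because each $\pi_e$ is injective. Let $\theta$ be the probability that independent samples from $\mu_x$ and $\mu_{x'}$ meet these conditions. By Lemma~\ref{lem:lift}(1), the count is at most $Rz(\theta+\eta|\Sigma|^2)=Rz(\theta+\delta)$.

Now average $\theta$ over all tuples. For $h=h'$ the average is at most $\delta$, by smoothness. For $h<h'$ it is at most $2\delta$. To see this, label each $x$ by a sample from $\mu_x$. Label each $y$ by choosing a random neighbour $x'$ and applying $\phi_{x'y}$ to a fresh sample from $\mu_{x'}$. The expected fraction of satisfied edges is at most $\delta$. It equals the probability of agreement for two independent neighbours of a random $y$. Conditioning on the neighbours being distinct at most doubles this probability.

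If there are $\Gamma$ groups, then $2d\,\Gamma z=Mk$. There are $d(2d+1)$ choices of $h\le h'$. So the number of collisions is at most $d(2d+1)\cdot3\delta\,\Gamma z\le5d\delta Mk=\eps Mk$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Consider a no-instance and a solution of cost at most $(2+2\rho)MkL$. At most $\eps M$ demand tokens move more than $CkL$ times. By Lemma~\ref{lem:lift}(2), at most $2\eps M$ demands are not regular. Give each regular demand the route from Lemma~\ref{lem:route}, and give the others arbitrary routes.

By Lemma~\ref{lem:collide} these routes contain at least $(1-\eps)Mk$ corridors. All but $2\eps Mk+CM\le3\eps Mk$ of them are crossed. So by Lemma~\ref{lem:corridor}, every solution for a no-instance costs at least $(1-4\eps)(2+2\rho)MkL$. Comparing with Lemma~\ref{lem:yes}, the gap is $(2+2\rho)(1-4\eps)/(1+\eps)$, which tends to $2+2\rho$ as $\eps$ tends to 0.
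\end{proof}

\section{An Algorithm for Arbitrary Weights}
\label{sec:alg}

Like the cycle algorithm of Yamanaka et al.~\cite{yamanaka}, our algorithm solves the cycles of the permutation one at a time. While some token $t$ is not home, it does the following:
\begin{enumerate}
\item Find a path from $t$ to its home that minimizes the total weight of the tokens currently on the inner vertices.
\item Along this path, transpose $t$ with the token $t'$ that occupies its home.
\item If $t'$ is not home, continue with $t'$ in place of $t$.
\end{enumerate}

\begin{theorem}
\label{thm:alg}
For arbitrary non-negative weights, the above algorithm finds in polynomial time a solution of cost at most $4n\cdot\OPT$, where $\OPT$ is the minimum cost.
\end{theorem}
\begin{proof}
Fix an optimal solution, and let $U$ be the set of vertices whose initial tokens it moves. These tokens have total weight at most $\OPT$. All swaps of the optimal solution take place inside $G[U]$. So every token outside $U$ is happy, and every token in $U$ starts in the same component of $G[U]$ as its home. Both facts remain true after each transposition, since a transposition restores the tokens on its inner vertices.

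It follows that step 1 always finds a path whose inner tokens weigh at most $\OPT$. These tokens move twice each, and there are fewer than $n$ transpositions, so they contribute at most $2n\cdot\OPT$ in total. Only tokens of $U$ play the roles of $t$ and $t'$. Each plays each role at most once, and moves fewer than $n$ times when it does. This contributes at most another $2n\cdot\OPT$.
\end{proof}

\section{Conclusions and Open Questions}

Deciding which happy tokens to move makes weighted token swapping hard to approximate. We showed that no subpolynomial factor is possible for general weights, and that $2+2\rho$ is the best possible factor for each fixed ratio $\rho>1$, unless $\mathrm{P}=\mathrm{NP}$. Several questions remain.

\begin{enumerate}
\item What is the right exponent for arbitrary weights? It lies between $1/3$ and $1$. The three ways of cheating a bolt suggest that $1/3$ is the limit of our construction, but we do not have an algorithm with a sublinear factor.
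\item Is there a constant-factor approximation on trees that does not depend on the weights? Both of our reductions need a choice of routes, which trees do not offer. Such an algorithm would have to move tokens far from their shortest paths~\cite{wz}.
\item Does a polynomial lower bound hold for planar graphs, or for grids?
\item Is there an $O(\sqrt n)$-approximation algorithm for \textsc{PathSum}? It would match Theorem~\ref{thm:pathsum}.
\end{enumerate}

\end{document}
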